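\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\HH}{\mathcal{H}^{n-1}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\restr}{\mathbin{\llcorner}}
\newcommand{\wto}{\rightharpoonup}

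\title[Crack growth in perfect plasticity]{Quasistatic crack growth in perfect plasticity:\\ existence in $GBD$ and growth by jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the existence of quasistatic evolutions for the Dal Maso--Toader model of crack growth in an elastic--perfectly plastic body obeying Rankine's yield criterion. The result holds in every dimension, with no restriction on the path or topology of the crack and no bound on the displacement, which lies in $GBD$. We also prove that in every such evolution the area of the crack is a pure jump function of time.
\end{abstract}

\maketitle

\section{Introduction}

This paper shows that cracks in an elastic--perfectly plastic body admit a quasistatic evolution when nothing is prescribed about their geometry, and that they advance only by jumps. The model is that of Dal Maso and Toader~\cite{DT10}, with Rankine's yield criterion: the principal stresses lie in $[-1,1]$. Since the plastic dissipation has linear growth and a crack may open by any amount, the natural space for the displacement is $GBD$. Our starting point is the compactness theorem of Almi and Tasso~\cite{AT} in this space. The notation is explained in Section~\ref{s:prel}.

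Let $n\ge2$ and let $\Om\subseteq U\subseteq\R^n$ be bounded connected open sets with Lipschitz boundary. The body is $\Om$ and the displacement is prescribed in $U\setminus\Om$. We assume that $\partial\Om$ is of class $C^1$ in a neighbourhood of $\HH$-a.e.\ point of $U\cap\partial\Om$. The elastic energy is $\QQ(e):=\frac12\int_\Om\C e:e\di x$, where $\C(x)$ is measurable, bounded, symmetric and uniformly positive definite. The stress is $\sigma:=\C e$. A \emph{crack} is a countably $(\HH,n-1)$-rectifiable Borel set of finite $\HH$-measure, and it is \emph{admissible} if it lies in $U\cap\overline\Om$.

For $g\in H^1(U;\R^n)$, let $\XX(g)$ be the set of pairs $z=(u,e)\in GBD(U)\times L^2(U;\mathbb M^n_{sym})$ which equal $(g,Eg)$ a.e.\ in $U\setminus\Om$. Here $u$ is the displacement and $e$ is the elastic strain. Outside a crack $K$ the rest of the strain is plastic, and it is given by
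\[
p:=E^du-e\LL^n+[u]\odot\nu_u\,\HH\restr(J_u\setminus K),
\]
where $E^du$ is the diffuse part of the symmetric gradient. The support function of Rankine's elastic domain is the norm $|\cdot|_1$, the sum of the absolute values of the eigenvalues. The variation of $p$ with respect to this norm is the measure
\[
P(z,K):=|E^du-e\LL^n|_1+|[u]|\,\HH\restr(J_u\setminus K).
\]
The yield stress and the toughness are both normalized to $1$, as can be achieved by rescaling $u$ and the energy.

A \emph{state} with datum $g$ consists of $z\in\XX(g)$ and an admissible crack $K$ with $P(z,K)(U)<\infty$. It is \emph{stable} if
\[
\QQ(e)\le\QQ(e')+P(z'-z,K')(U)+\HH(K'\setminus K)
\]
for every state $(z',K')$ with the same datum and $K'\supseteq K$. Given $g\in W^{1,1}(0,T;H^1(U;\R^n))$, a \emph{quasistatic evolution} is a family $(z(t),K(t))_{t\in[0,T]}$ of stable states with data $g(t)$, such that $K(s)\subseteq K(t)$ for $s\le t$ and
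\begin{equation}\label{e:balance}
\QQ(e(t))+\DD(t)+\HH(K(t)\setminus K(0))=\QQ(e(0))+\int_0^t\langle\sigma(r),E\dot g(r)\rangle\di r
\end{equation}
for every $t$. The plastic dissipation is
\[
\DD(t):=\sup\Big\{\sum_{i=1}^NP\big(z(t_i)-z(t_{i-1}),K(t_i)\big)(U):\ 0=t_0\le\dots\le t_N=t\Big\}.
\]

\begin{theorem}\label{t:ex}
Let $g\in W^{1,1}(0,T;H^1(U;\R^n))$ and let $(z_0,K_0)$ be a stable state with datum $g(0)$. Then there exists a quasistatic evolution with $(z(0),K(0))=(z_0,K_0)$. It is a limit of solutions of the time-discrete minimization scheme: along a subsequence and at every time, the stresses converge strongly in $L^2(\Om)$, and the plastic dissipations and the areas of the cracks converge.
\end{theorem}

\begin{theorem}\label{t:jump}
In every quasistatic evolution, the distributional derivative of $t\mapsto\HH(K(t))$ is a purely atomic measure.
\end{theorem}

Existence was proved in~\cite{DT10} in dimension two, for closed cracks with an a priori bound on the number of connected components. Without such a bound, the incremental problem in antiplane shear was studied in~\cite{DT22b}. To our knowledge, no time-continuous evolution had been constructed without it, even in the plane. Growth by jumps was discovered by Dal Maso and Toader~\cite{DT20,DT22a}, who proved it in two dimensions for a prescribed crack path. The two components of the model are perfect plasticity, for which we refer to~\cite{DDM}, and the brittle fracture theory of~\cite{FM}. Existence for the latter rests on the jump transfer lemma of Francfort and Larsen~\cite{FL}, which was extended to planar linearized elasticity in~\cite{FS}.

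Theorem~\ref{t:ex} concerns Rankine's criterion only, and there is a reason for this. When arbitrary cracks are allowed, the incremental energy is not lower semicontinuous for the von Mises, Tresca or Drucker--Prager criteria (Remark~\ref{r:other}). These would call for a relaxed notion of crack, which we do not develop.

The main difficulty is that the time-discrete cracks could converge to a sieve, that is, a surface of which only a fraction $\theta\in(0,1)$ is broken. Such a surface is not free of traction, but slip along it costs only $1-\theta$ times the usual amount. Hence it can neither be counted as a crack nor be ignored. We exclude sieves in two steps. While the increments of slip stay below the critical value $1$, a Gronwall inequality in which the accumulated slip plays the role of time shows that no crack appears. Increments close to $1$, for which slipping and breaking cost the same, are ruled out by rescaling the whole increment. A new crack therefore has density one when it appears. We then show that such cracks lie almost entirely on Lipschitz graphs, onto which the jump of any competitor can be transferred.

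The idea of examining a crack when it first appears, and of proving stability only afterwards, is used by Crismale and Friedrich~\cite{CF} for scalar cohesive fracture with an activation threshold. Here small slips have no such threshold. Our flatness statement, Lemma~\ref{l:flat}, is related to the planar theorem of~\cite{CDOV} on sets of nearly maximal Favard length. Theorem~\ref{t:ex} is proved in Section~\ref{s:ex} and Theorem~\ref{t:jump} in Section~\ref{s:jump}.

\section{Preliminaries and notation}\label{s:prel}

We write $x=(x',x_n)$, $Q_r(x):=x+(-r,r)^n$ and $a\wedge b:=\min\{a,b\}$. The volume of the unit ball of $\R^{n-1}$ is $\omega_{n-1}$, and $\langle\cdot,\cdot\rangle$ is the scalar product of $L^2(\Om)$. Inclusions between rectifiable sets are meant up to $\HH$-null sets, and $\nu_K$ is an approximate unit normal to $K$. Measures on bounded sets are extended by zero and their weak$^*$ limits are taken in $\R^n$, so that total masses converge. If $R$ is countably rectifiable and $\mu$ is a finite positive measure, then $\mu(\overline B_r(x))/(\omega_{n-1}r^{n-1})$ tends, for $\HH$-a.e.\ $x\in R$, to the density of the absolutely continuous part of $\mu$ with respect to $\HH\restr R$. A \emph{rigid motion} is an affine map with skew-symmetric gradient. For Caccioppoli partitions we refer to~\cite[Section~4.4]{AFP}.

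For $M\in\mathbb M^n_{sym}$ and $a,b\in\R^n$ we have
\begin{equation}\label{e:norm}
|M|_1=\max\sum_{i=1}^n|M\xi_i\cdot\xi_i|,\qquad |a\odot b|_1=|a||b|,
\end{equation}
where the maximum is over all orthonormal bases.

For $\xi\in\Sn$ and $y\in\Pi^\xi:=\xi^\perp$, set $B^\xi_y:=\{t:y+t\xi\in B\}$ and $\hat u^\xi_y(t):=u(y+t\xi)\cdot\xi$. Let $J^b_u:=\{x\in J_u:|[u](x)|\ge b\}$. Following~\cite{DM}, a measurable $u$ on a bounded open set $V$ is in $GBD(V)$ if there is a finite measure $\lambda$ such that, for every $\xi$, a.e.\ slice is in $BV_{loc}$ and
\[
\int_{\Pi^\xi}\Big(|D\hat u^\xi_y|\big(B^\xi_y\setminus J^1_{\hat u^\xi_y}\big)+\#\big(B^\xi_y\cap J^1_{\hat u^\xi_y}\big)\Big)\di y\le\lambda(B)\qquad\text{for Borel }B\subseteq V.
\]
The least such $\lambda$ is $\hat\mu_u$. The set $J_u$ is countably rectifiable, $u$ has one-sided approximate limits $\HH$-a.e.\ on every $C^1$ hypersurface, and the jumps of a.e.\ slice are given by $[u]\cdot\xi$ on $(J_u)^\xi_y$; see~\cite{DM}. By~\cite{DD}, $\int_{J_u}|[u]|\wedge1\di\HH<\infty$, and there is a finite $\mathbb M^n_{sym}$-valued measure $E^du$, vanishing on sets of $\sigma$-finite $\HH$-measure, such that
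\begin{equation}\label{e:Ed}
E^du(B)\xi\cdot\xi=\int_{\Pi^\xi}D\hat u^\xi_y\big((B\setminus J_u)^\xi_y\big)\di y\qquad\text{for every }\xi\in\Sn .
\end{equation}
With $e^\xi_y(t):=e(y+t\xi)\xi\cdot\xi$, it follows that
\begin{gather}
\int_{\Pi^\xi}|D\hat u^\xi_y-e^\xi_y\LL^1|\big((B\setminus K)^\xi_y\big)\di y\le P((u,e),K)(B),\label{e:slice}\\
\hat\mu_u\le|E^du|_1+(|[u]|\wedge1)\HH\restr J_u.\label{e:muhat}
\end{gather}
The measure $P(z,K)$ is subadditive and absolutely homogeneous in $z$, is nonincreasing in $K$, and vanishes for $z=(g,Eg)$ with $g\in H^1$. We abbreviate $P(u,K):=P((u,0),K)$. By slicing, two $GBD$ functions can be glued along a polyhedral surface. Likewise, a function $a$ which is a rigid motion on each set of a Caccioppoli partition is in $GBD$, with $E^da=0$.

We shall use the following two theorems.

\begin{theorem}\label{t:comp}
Let $V$ be bounded, open and connected, and let $u_k\in GBD(V)$ with $\sup_k\hat\mu_{u_k}(V)<\infty$. The following hold along a subsequence.
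\begin{enumerate}
\item[(i)] \cite[Theorem~1.1]{AT} The set $A:=\{x:|u_k(x)|\to\infty\}$ has finite perimeter in $V$, and $\HH(V\cap\partial^*A)\le\lim_{b\to\infty}\liminf_k\HH(J^b_{u_k})$.
\item[(ii)] \cite[Theorem~1.1]{CC} There are a Caccioppoli partition $(A_i)$ of $V$, rigid motions $a^i_k$ and $u\in GBD(V)$ such that $u_k-\sum_ia^i_k\one_{A_i}\to u$ a.e.\ and $|a^i_k-a^j_k|\to\infty$ a.e.\ for $i\ne j$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Section~2.2]{CC}}, after \cite{CCF}]\label{t:PK}
If $Q$ is a cube of side $\delta$ and $u\in GBD(Q)$, there are a set $\omega\subseteq Q$ and a rigid motion $a$ such that
\[
\LL^n(\omega)\le C(n)\,\delta\,\HH(J^1_u),\qquad\int_{Q\setminus\omega}|u-a|\di x\le C(n)\,\delta\,\hat\mu_u(Q\setminus J^1_u).
\]
\end{theorem}

\section{Proof of Theorem~\ref{t:ex}}\label{s:ex}

Two definitions will be used throughout the proof.

\begin{definition}
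For $z=(v,\eta)\in\XX(0)$ and an admissible crack $K$, let
\[
\RR(z,K):=|E^dv-\eta\LL^n|_1(U)+\int_{J_v\setminus K}|[v]|\wedge1\di\HH .
\]
\end{definition}

This is the minimum of $P(z,K')(U)+\HH(K'\setminus K)$ over $K'\supseteq K$, and it is attained at $K'=K\cup J^1_v$. Hence a state with stress $\sigma$ and crack $K$ is stable if and only if
\begin{equation}\label{e:stab}
0\le\langle\sigma,\eta\rangle+\QQ(\eta)+\RR((v,\eta),K)\qquad\text{for every }(v,\eta)\in\XX(0).
\end{equation}

\begin{definition}
Let $\gr_{\nu,L}(F)$ be the supremum of $\HH(F\cap\Sigma)$ over all graphs $\Sigma$ of $L$-Lipschitz functions over $\Pi^\nu$. A sequence of cracks $K_k$ \emph{reaches} a crack $K$ if, for $\HH$-a.e.\ $x\in K$ and every $L>0$,
\begin{equation}\label{e:reach}
\liminf_{r\to0}\ \liminf_{k\to\infty}\frac{\gr_{\nu_K(x),L}(K_k\cap B_r(x))}{\omega_{n-1}r^{n-1}}\ge1 .
\end{equation}
\end{definition}

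The first two lemmas concern semicontinuity and compactness. They use the particular form of $|\cdot|_1$. The choice of basis at jump points is close to the treatment of isotropic surface energies in~\cite{FPS}.

\begin{lemma}\label{l:lsc}
Let $v_k,v\in GBD(V)$ with $v_k\to v$ in measure, let $\eta_k\wto\eta$ in $L^2(V)$, and let $K_k$ be cracks. If $P((v_k,\eta_k),K_k)\wto\pi$ and $\HH\restr K_k\wto\mu$, then for every $b>0$
\[
\pi+b\mu\ge|E^dv-\eta\LL^n|_1+(|[v]|\wedge b)\,\HH\restr J_v .
\]
\end{lemma}

\begin{proof}
Fix an orthonormal basis $(\xi_i)$, numbers $c_i>0$ with $\sum_ic_i^2\le b^2$, and $\tau_i\in C^1(\R)$ with $0\le\tau_i'\le1$ and $|\tau_i|\le c_i/2$. By \eqref{e:Ed} and the chain rule on slices,
\begin{align*}
m_i(v,\eta):={}&D_{\xi_i}\big(\tau_i(v\cdot\xi_i)\big)-\tau_i'(v\cdot\xi_i)(\eta\xi_i\cdot\xi_i)\LL^n\\
={}&\tau_i'(\bar v_i)(E^dv-\eta\LL^n)\xi_i\cdot\xi_i+[\tau_i(v\cdot\xi_i)](\nu_v\cdot\xi_i)\HH\restr J_v,
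\end{align*}
where $\bar v_i(x)$ is the precise value at $x$ of the slice through $x$ in direction $\xi_i$. The same formula for $(v_k,\eta_k)$, together with \eqref{e:norm} and $\sum_ic_i|\nu\cdot\xi_i|\le b$, gives
\[
\sum_i|m_i(v_k,\eta_k)|\le P((v_k,\eta_k),K_k)+b\,\HH\restr K_k.
\]
Since $m_i(v_k,\eta_k)\to m_i(v,\eta)$ as distributions, we get $\sum_i|m_i(v,\eta)|\le\pi+b\mu$.

Take the supremum of these measures over countable dense families of functions $\tau_i$. This yields
\[
\sum_i\big|(E^dv-\eta\LL^n)\xi_i\cdot\xi_i\big|+\sum_i\big(|[v]\cdot\xi_i|\wedge c_i\big)|\nu_v\cdot\xi_i|\,\HH\restr J_v\le\pi+b\mu .
\]
Now take the supremum over a countable dense family of bases and numbers $c_i$. By \eqref{e:norm} the first sum gives $|E^dv-\eta\LL^n|_1$. At a jump point, an eigenbasis of $[v]\odot\nu_v$ satisfies $|[v]\cdot\xi_i|=|[v]||\nu_v\cdot\xi_i|$. With $c_i=b|\nu_v\cdot\xi_i|$, the second sum then equals $|[v]|\wedge b$.
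\end{proof}

\begin{lemma}\label{l:comp}
Let $z_k=(v_k,\eta_k)\in\XX(0)$ and let $K_k$ be cracks, with $\|\eta_k\|_{L^2}+P(z_k,K_k)(U)+\HH(K_k)$ bounded. Along a subsequence, $P(z_k,K_k)\wto\pi$ and $\HH\restr K_k\wto\mu$, and there are $(v,\eta)\in\XX(0)$ and $a_k=\sum_ia^i_k\one_{A_i}$ as in Theorem~\ref{t:comp}(ii), with $a_k=0$ outside $\Om$, such that $v_k-a_k\to v$ a.e.\ and $\eta_k\wto\eta$. Set
\[
S:=U\cap\bigcup_i\partial^*A_i,\qquad J:=J_v\cup S,\qquad
\zeta:=\begin{cases}\infty&\text{on }S,\\ |[v]|&\text{on }J\setminus S,\\ 0&\text{elsewhere.}\end{cases}
\]
Then $J\subseteq U\cap\overline\Om$, $\HH\restr S\le\mu$, and
\begin{equation}\label{e:lsc}
\pi+b\mu\ge|E^dv-\eta\LL^n|_1+(\zeta\wedge b)\,\HH\restr J\qquad\text{for every }b\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Theorem~\ref{t:comp}(ii) applies by \eqref{e:muhat}. If $A_i\setminus\Om$ has positive measure, then $a^i_k$ converges on it, hence everywhere. This can happen for at most one $i$. For that index we replace $a^i_k$ by $0$ and add its limit to $v$ on $A_i$.

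Let $B\Subset U$ be a ball. The set where $|v_k-a^i_k|\to\infty$ is the complement of $A_i$, and $\HH(J^b_{v_k}\setminus K_k)\le C/b$. Thus Theorem~\ref{t:comp}(i) gives $\HH(B\cap\partial^*A_i)\le\mu(\overline B)$, and $\HH\restr S\le\mu$ follows by differentiation. This proves \eqref{e:lsc} on $S$. Outside $S$, apply Lemma~\ref{l:lsc} to $v_k-a_k$ and $K_k\cup S$. The case $b=0$ is obtained in the limit.
\end{proof}

The next three lemmas provide a criterion for \eqref{e:reach}. Given $L>0$, set $\alpha_0:=2/L+n$ and define the \emph{defect} of a crack $K$ at $x\in K$ by
\[
d_K(x):=|\nu_K(x)'|+\LL^{n-1}\big(\{|\alpha|<\alpha_0:\ x+\R(\alpha,1)\text{ meets }K\setminus\{x\}\}\big).
\]
We first show that two substantial pieces of $K$ with small defect cannot lie one above the other. The argument is of compensated compactness type. Errors which are small only in $L^1$ are handled by a weak type estimate, as in~\cite{DR}.

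\begin{lemma}\label{l:two}
For all $L,c>0$ there is $\kappa>0$ with the following property. Let $K$ be a crack, let $x^1,x^2\in\R^n$ satisfy $4r:=x^2_n-x^1_n>L|(x^2-x^1)'|$, and set $K^i:=K\cap Q_r(x^i)$. If $\HH(K^i)\ge cr^{n-1}$ for $i=1,2$, then $\int_{K^i}d_K\di\HH>\kappa\,\HH(K^i)$ for at least one $i$.
\end{lemma}

\begin{proof}
Suppose that the claim fails for cracks $K_j$ and numbers $\kappa_j\to0$. We normalize $x^1=0$ and $r=1$. The measures $\lambda^i_j:=\HH\restr K^i_j$ are supported in the compact sets
\[
Z_1:=\{|x'|\le\sqrt n,\ x_n\in I_1\},\qquad Z_2:=\{|x'|\le4/L+\sqrt n,\ x_n\in I_2\},
\]
where $I_1:=[-1,1]$ and $I_2:=[3,5]$. Represent the line $\{(y+t\alpha,t):t\in\R\}$ by the point $(y,\alpha)\in\R^{2n-2}$. For a measure $\lambda$, let $X\lambda$ be the image of $\lambda\otimes\LL^{n-1}\restr\{|\alpha|<\alpha_0\}$ under $(x,\alpha)\mapsto(x'-x_n\alpha,\alpha)$. Let $f^i_j$ be the characteristic function of the set of lines with $|\alpha|<\alpha_0$ which meet $K_j$ in exactly one point, this point being in $K^i_j$. Then $f^1_jf^2_j=0$.

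The tangential Jacobian of $x\mapsto x'-x_n\alpha$ on a hyperplane with normal $\nu$ is $|\nu\cdot(\alpha,1)|$, and
\begin{equation}\label{e:jac}
\big||\nu\cdot(\alpha,1)|-1\big|\le(1+\alpha_0)|\nu'|.
\end{equation}
The area formula therefore gives
\begin{equation}\label{e:Xf}
|X\lambda^i_j-f^i_j\LL^{2n-2}|(\R^{2n-2})\le C\int d_{K_j}\di\lambda^i_j\le C\kappa_j\,\lambda^i_j(\R^n).
\end{equation}
The $f^i_j$ are supported in a fixed compact set, while the mass of $X\lambda^i_j$ is a fixed multiple of that of $\lambda^i_j$. By \eqref{e:Xf}, these masses are bounded. We may thus assume that $\lambda^i_j\wto\lambda^i$, with $\lambda^i(\R^n)\ge c$. Choose $w\in C_c^\infty(\{|\alpha|<\alpha_0\})$ equal to $1$ for $|\alpha|\le2/L+\sqrt n$. Then $g^i_j:=wf^i_j$ converges weakly$^*$ in $L^\infty$ to $g^i:=wX\lambda^i$.

The Fourier transform of $wX\lambda^i_j$ is
\begin{equation}\label{e:four}
(\hat y,\hat\alpha)\mapsto\int e^{-\mathrm i\hat y\cdot x'}\,\hat w(\hat\alpha-x_n\hat y)\di\lambda^i_j(x).
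\end{equation}
The closed cones $\mathcal C_i:=\{(\hat y,t\hat y):\hat y\in\R^{n-1},\,t\in I_i\}$ meet only at $0$. Choose real, even, $0$-homogeneous symbols $m_1,m_2$, smooth away from $0$, such that $m_1+m_2=1$ and $m_i=0$ near $\mathcal C_i\setminus\{0\}$. Let $\mathcal T_i$ be the corresponding self-adjoint Fourier multipliers. On the support of $m_i$ we have $|\hat\alpha-t\hat y|\ge C^{-1}|(\hat y,\hat\alpha)|$ for $t\in I_i$. Hence $m_i$ times \eqref{e:four} decays rapidly, uniformly in $j$, and dominated convergence gives $\mathcal T_i(wX\lambda^i_j)\to\mathcal T_ig^i$ in $L^2$.

By \eqref{e:Xf} and the weak $(1,1)$ inequality, applied after mollification, $\mathcal T_i(wX\lambda^i_j)-\mathcal T_ig^i_j\to0$ in measure. As $\mathcal T_ig^i_j$ is bounded in $L^4$, we conclude that $\mathcal T_ig^i_j\to\mathcal T_ig^i$ in $L^2_{loc}$. Therefore
\[
0=\int g^1_jg^2_j=\int g^2_j\,\mathcal T_1g^1_j+\int g^1_j\,\mathcal T_2g^2_j\longrightarrow\int g^1g^2 .
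\]
On the other hand, mollifying $g^2$ in $y$ and passing to the limit, we find
\[
\int g^1g^2=\iint w\Big(\frac{\tilde x'-x'}{\tilde x_n-x_n}\Big)^2\,\frac{\di\lambda^1(x)\di\lambda^2(\tilde x)}{|\tilde x_n-x_n|^{n-1}} .
\]
This is positive, because $w=1$ on the slopes of the lines joining $Z_1$ to $Z_2$. We have reached a contradiction.
\end{proof}

\begin{lemma}\label{l:PK}
For every $\eps>0$ there are $c,C>0$ with the following property. If $v\in GBD(Q_r)$ and $K\subseteq Q_r$ is a crack with $0<\HH(K)\le cr^{n-1}$, then for some rigid motion $a$
\[
\frac1r\int_{Q_r}|v-a|\wedge1\di x\le\eps\,\HH(K)+C\,P(v,K)(Q_r).
\]
\end{lemma}

\begin{proof}
By scaling, let $r=1$. We may assume that $P(v,K)(Q_1)$ is finite, and we fix a larger number $\bar P$. For $N\in\mathbb N$, consider the cubes $Q\subseteq Q_1$ of side $2/N$ with vertices in $N^{-1}\mathbb Z^n$. Set $k_Q:=\HH(K\cap Q)+N^{-n}\HH(K)$ and $b:=\bar P/k_Q$. By \eqref{e:muhat},
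\[
\HH(J^1_{v/b}\cap Q)\le k_Q+\bar P/b=2k_Q,\qquad b\,\hat\mu_{v/b}(Q\setminus J^1_{v/b})\le\bar P+bk_Q=2\bar P .
\]
Theorem~\ref{t:PK} gives $\omega_Q$ and $a_Q$ with $\LL^n(\omega_Q)\le C(n)k_Q/N$ and $\int_{Q\setminus\omega_Q}|v-a_Q|\le C(n)\bar P$. The union $\omega$ of the $\omega_Q$ has measure at most $C(n)\HH(K)/N$. Choose $N$ so that this is at most $\frac\eps2\HH(K)$, and then $c$ so that it is at most $\frac14\LL^n(Q)$.

If $Q$ and $Q'$ differ by a translation of length $1/N$, then $\LL^n(Q\cap Q'\setminus\omega)\ge\frac14\LL^n(Q)$. Since $a_Q-a_{Q'}$ is affine, $\|a_Q-a_{Q'}\|_{L^\infty(Q_1)}\le C(n,N)\bar P$. Summing along chains of cubes, any one of the $a_Q$ satisfies $\int_{Q_1\setminus\omega}|v-a|\le C(n,N)\bar P$. It remains to take $\bar P$ close enough to $P(v,K)(Q_1)$.
\end{proof}

\begin{lemma}\label{l:flat}
Let $a\ne0$ be a rigid motion, and let $v_j\in GBD(B_1)$ and cracks $K_j\subseteq B_1$ satisfy
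\begin{equation}\label{e:flat}
v_j\to a\one_{\{x_n>0\}}\ \text{ in measure},\qquad P_j:=P(v_j,K_j)(B_1)\to0 .
\end{equation}
If $\limsup_j\HH(K_j)\le\omega_{n-1}$, then $\gr_{e_n,L}(K_j)\to\omega_{n-1}$ for every $L>0$.
\end{lemma}

\begin{proof}
Let $D:=B_1\cap\{x_n=0\}$, and note that $a\ne0$ $\HH$-a.e.\ on $D$. Apply Lemma~\ref{l:lsc}, divide by $b$ and let $b\to0$. Under \eqref{e:flat} alone, this shows that every weak$^*$ limit of $\HH\restr K_j$ dominates $\HH\restr D$. In particular,
\begin{equation}\label{e:low}
\liminf_j\HH(K_j)\ge\omega_{n-1}.
\end{equation}
With the upper bound on the masses, $\HH\restr K_j\wto\HH\restr D$. Hence there are $h_j\to0$ such that $\HH(K_j\setminus Y_j)\to0$, where $Y_j:=\{|x_n|<h_j,\ |x|<1-nh_j\}$.

\emph{The defect tends to zero.} Let $N_j(\xi,y):=\#(K_j)^\xi_y$ and $N(\xi,y):=\#D^\xi_y$. By \eqref{e:slice} and \eqref{e:flat}, along a subsequence and for a.e.\ $(\xi,y)$, the slices of $v_j$ converge in measure and their variation outside $(K_j)^\xi_y$ tends to $0$. For a.e.\ line meeting $D$ the limit slice is not constant, so $N_j\ge1$ for large $j$. Hence $(N-N_j)^+\to0$ in $L^1$. By the area formula,
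\begin{equation}\label{e:area}
\int_{\Pi^\xi}N_j\di y=\int_{K_j}|\nu_{K_j}\cdot\xi|\di\HH .
\end{equation}
The integral of \eqref{e:area} over $\Sn$ is a dimensional constant times $\HH(K_j)$, so $\iint N_j\to\iint N$. It follows that $N_j\to N$ in $L^1$.

The functions \eqref{e:area} are equi-Lipschitz in $\xi$, so they converge uniformly to $\omega_{n-1}|\xi_n|$. Taking $\xi=e_1,\dots,e_{n-1}$ gives $\int_{K_j}|\nu_{K_j}'|\di\HH\to0$. Moreover, $\iint_{\{N_j\ge2\}}N_j\le2\iint|N_j-N|\to0$. By the area formula and \eqref{e:jac}, these two facts imply
\begin{equation}\label{e:defect}
\int_{K_j}d_{K_j}\di\HH\to0 .
\end{equation}

\emph{Few points have low density.} We remove the crack where it is sparse, in the spirit of the density estimates of~\cite{CCI}. Let $c<\omega_{n-1}$ and $C$ be given by Lemma~\ref{l:PK} for $\eps=2^{-n-1}$. Let $F_j$ be the set of $x\in K_j\cap Y_j$ such that
\begin{equation}\label{e:sparse}
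\HH(K_j\cap Q_r(x))<cr^{n-1}
\end{equation}
for some $r\le h_j$. We claim that $\HH(F_j)\to0$.

At $\HH$-a.e.\ $x\in F_j$, inequality \eqref{e:sparse} fails for small $r$. By repeated halving we find $r\le h_j$ for which it holds and
\begin{equation}\label{e:doub}
\HH(K_j\cap Q_{r/2}(x))\ge c(r/2)^{n-1}\ge2^{1-n}\HH(K_j\cap Q_r(x)).
\end{equation}
By the Besicovitch covering theorem, there are finitely many disjoint such cubes $Q_r$ with $M_j:=\sum\HH(K_j\cap Q_r)\ge\HH(F_j)/C(n)$. By \eqref{e:doub}, their total volume is $O(h_j)$.

Set $b_j:=P_j^{1/2}+1/j$ and apply Lemma~\ref{l:PK} to $v_j/b_j$ in each of these cubes. We find a rigid motion $\tilde a$ and a concentric cube $Q_{r'}$, with $r/2<r'<r$, such that $v_j$ is approximately continuous $\HH$-a.e.\ on $\partial Q_{r'}$ and
\[
\int_{\partial Q_{r'}}\frac{|v_j-\tilde a|}{b_j}\wedge1\di\HH\le2^{-n}\HH(K_j\cap Q_r)+\frac{2C}{b_j}P(v_j,K_j)(Q_r).
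\]
In each cube we replace $v_j$ by $\tilde a$ on $Q_{r'}$, remove $Q_{r'}$ from the crack, and add to it the set $\{x\in\partial Q_{r'}:|v_j-\tilde a|>b_j\}$. By \eqref{e:doub}, the resulting $\tilde v_j$ and $\tilde K_j$ satisfy
\begin{align*}
\HH(\tilde K_j)&\le\HH(K_j)-2^{-n}M_j+2CP_j/b_j,\\
P(\tilde v_j,\tilde K_j)(B_1)&\le(1+2C)P_j+b_j\HH(K_j).
\end{align*}
Thus \eqref{e:flat} still holds for them. Now \eqref{e:low} forces $M_j\to0$, which proves the claim.

\emph{Conclusion.} Let $\kappa$ be given by Lemma~\ref{l:two}. Let $G_j$ be the set of $x\in K_j\cap Y_j\setminus F_j$ such that the mean of $d_{K_j}$ over $K_j\cap Q_r(x)$ is at most $\kappa$ for all $r>0$. By \eqref{e:defect} and the weak $(1,1)$ inequality for the centred maximal function of $\HH\restr K_j$, we have $\HH(K_j\setminus G_j)\to0$. Lemma~\ref{l:two} shows that $|x^2_n-x^1_n|\le L|(x^2-x^1)'|$ for all $x^1,x^2\in G_j$. Hence $G_j$ lies on an $L$-Lipschitz graph.
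\end{proof}

The last lemma is our substitute for the jump transfer lemma of~\cite{FL}.

\begin{lemma}\label{l:transfer}
Let $K_k$ and $K$ be admissible cracks such that $K_k$ reaches $K$. For every $(v,\eta)\in\XX(0)$ and $\eps>0$ there are $(v_k,\eta)\in\XX(0)$ with
\[
\limsup_k\RR((v_k,\eta),K_k)\le\RR((v,\eta),K)+\eps .
\]
\end{lemma}

\begin{proof}
We shall add piecewise constant functions to $v$, so only the surface term changes. For $\HH$-a.e.\ $x\in K\cap J_v$ there is an open set $W$ which, near $x$, is the epigraph of a $C^1$ function over the tangent plane to $K$ at $x$, and for which
\begin{equation}\label{e:leb}
\int_{J_{\bar v}\cap B_r(x)}|[\bar v]|\wedge1\di\HH=o(r^{n-1}),\qquad\bar v:=v-[v](x)\one_W .
\end{equation}
Indeed, it suffices to take for $\partial W$ one of the hypersurfaces covering $J_v$, and for $x$ a point of $\partial W$ at which $[v]$ is approximately continuous on $\partial W$ and the finite measure $(|[v]|\wedge1)\HH\restr(J_v\setminus\partial W)$ has zero density. If $x\in\partial\Om$ we take $W=\Om$. We only use balls $B_r(x)\Subset U$, and we require $B_r(x)\Subset\Om$ if $x\in\Om$.

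Fix a small $L>0$. Rescale $B_r(x)$ to $B_1$ and choose coordinates in which $W=\{x_n>\gamma(x')\}$. For small $r$ we have $\|\gamma\|_{C^1}\le L$ on the unit disc. By \eqref{e:reach}, for small $r$ and large $k$ there is an $L$-Lipschitz function $\varphi_k$ whose graph $\Sigma_k$ satisfies $\HH(\Sigma_k\cap K_k\cap B_1)\ge(1-L^2)\omega_{n-1}$. The projection of this intersection covers the unit disc up to measure $CL^2$, with $C=C(n)$. In particular it contains a point with $|x'|\ge1-CL^2$, at which $|\varphi_k|\le CL$. Hence $|\varphi_k|\le CL$ on the whole disc.

Let $0\le\chi\le1$ equal $1$ for $|x'|\le1-2\sqrt L$ and $0$ for $|x'|\ge1-\sqrt L$, with $|\nabla\chi|\le2/\sqrt L$. Let $W_k$ be the epigraph of
\[
\gamma+\chi(\varphi_k-\gamma)\quad\text{if }x\in\Om,\qquad\qquad\gamma+\chi(\varphi_k-\gamma)^+\quad\text{if }x\in\partial\Om .
\]
This function has Lipschitz constant at most $C\sqrt L$. The set $W_k\triangle W$ is compactly contained in the ball and lies in $\Om$. In the second case $\varphi_k\ge\gamma$ at the points of $\Sigma_k\cap K_k\cap B_1$, because $K_k\subseteq\overline\Om$. So in both cases $\partial W_k$ contains $\Sigma_k\cap K_k\cap B_1\cap\{\chi=1\}$. In the original variables we obtain
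\[
\HH(B_r(x)\cap\partial W_k\setminus K_k)\le C\sqrt L\,r^{n-1}.
\]
The function $v_k:=\bar v+[v](x)\one_{W_k}$ equals $v$ near $\partial B_r(x)$ and outside $\Om$. By \eqref{e:leb}, for small $r$ and large $k$,
\[
\int_{J_{v_k}\cap B_r(x)\setminus K_k}|[v_k]|\wedge1\di\HH\le C\sqrt L\,r^{n-1}\le C\sqrt L\,\HH(K\cap B_r(x)).
\]
By the Vitali--Besicovitch theorem, finitely many disjoint such balls cover $K\cap J_v$ up to measure $\eps/2$. We modify $v$ in each of them, with $L$ so small that $C\sqrt L\,\HH(K)\le\eps/2$.
\end{proof}

\begin{remark}\label{r:stable}
Testing \eqref{e:stab} with $(0,\lambda\eta)$ and letting $\lambda\to0$ shows that the eigenvalues of the stress of a stable state lie in $[-1,1]$ a.e.\ in $\Om$. In particular, $\|e\|_{L^\infty(\Om)}\le C$.

Let $(z^1,K^1)$ and $(z^2,K^2)$ be stable states with data $g^1$ and $g^2$, and with $K^1\subseteq K^2$. We call
\[
(v,\eta):=z^2-z^1-(g^2-g^1,Eg^2-Eg^1)\in\XX(0)
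\]
their \emph{increment}. Set $\bar P:=P(z^2-z^1,K^2)(U)$. Test the first state with $(v,\eta)$, and the second with $-\lambda(v,\eta)$, where $\lambda\to0^+$. We get
\[
0\le\langle\sigma^1,\eta\rangle+\QQ(\eta)+\bar P+\HH(K^2\setminus K^1),\qquad0\le-\langle\sigma^2,\eta\rangle+\bar P .
\]
The sum of these inequalities is
\begin{equation}\label{e:twotime}
\QQ(e^2-e^1)\le\QQ(Eg^2-Eg^1)+2\bar P+\HH(K^2\setminus K^1).
\end{equation}
\end{remark}

\begin{remark}\label{r:rho}
Suppose that $e\colon[0,T]\to L^2(\Om;\mathbb M^n_{sym})$ satisfies
\begin{equation}\label{e:psi}
\QQ(e(t)-e(s))\le\QQ(Eg(t)-Eg(s))+\psi(t)-\psi(s)\qquad\text{for }s\le t,
\end{equation}
with $\psi$ bounded and nondecreasing. Then $e$ is bounded, and it is continuous wherever $\psi$ is. Set
\[
\eta_{s,t}:=e(t)-e(s)-Eg(t)+Eg(s),\qquad\rho(s,t):=-\int_s^t\langle\C\eta_{r,t},E\dot g(r)\rangle\di r .
\]
Differentiating $r\mapsto\QQ(e(t)-Eg(t)+Eg(r))$, we obtain the identity
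\begin{equation}\label{e:id}
\langle\sigma(s),\eta_{s,t}\rangle+\QQ(\eta_{s,t})=\QQ(e(t))-\QQ(e(s))-\int_s^t\langle\sigma,E\dot g\rangle\di r+\rho(s,t).
\end{equation}
Along partitions $(t_i)$ whose mesh tends to zero, dominated convergence and \eqref{e:psi} give
\begin{equation}\label{e:sums}
\sum_i|\rho(t_{i-1},t_i)|\to0,\qquad\sum_i\QQ(\eta_{t_{i-1},t_i})\le C .
\end{equation}
\end{remark}

With these tools at hand we construct the evolution.

\begin{proof}[Proof of Theorem~\ref{t:ex}]
\emph{Step 1: the discrete scheme.} Let $t^j_k:=jT/k$ and $(z^0_k,K^0_k):=(z_0,K_0)$. For $j\ge1$, let $(z^j_k,K^j_k)$ minimize
\[
\QQ(e)+P(z-z^{j-1}_k,K)(U)+\HH(K\setminus K^{j-1}_k)
\]
among the states with datum $g(t^j_k)$ and $K\supseteq K^{j-1}_k$. To see that a minimizer exists, apply Lemma~\ref{l:comp} to the increments of a minimizing sequence, and restrict \eqref{e:lsc}, with $b=1$, to the complement of $K^{j-1}_k$. This gives $\RR((v,\eta),K^{j-1}_k)\le(\pi+\mu)(\R^n)-\HH(K^{j-1}_k)$, and $\QQ$ is weakly lower semicontinuous. By the triangle inequality, each $(z^j_k,K^j_k)$ is stable.

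Let $z_k(t)$, $K_k(t)$ and $g_k(t)$ be the interpolants which are constant on $[t^j_k,t^{j+1}_k)$, and set
\[
\Lambda_k(t):=\sum_{0<t^j_k\le t}P(z^j_k-z^{j-1}_k,K^j_k),\qquad\mu_k(t):=\HH\restr K_k(t).
\]
We denote the masses of these measures by $\ell_k(t)$ and $m_k(t)$. For $s\le t$,
\begin{equation}\label{e:tri}
P(z_k(t)-z_k(s),K_k(t))\le\Lambda_k(t)-\Lambda_k(s).
\end{equation}
Comparing at each step with the zero increment and using the absolute continuity of $g$, we get
\begin{equation}\label{e:upper}
\QQ(e_k(t))+\ell_k(t)+m_k(t)\le\QQ(e_k(s))+\ell_k(s)+m_k(s)+\int_s^t\langle\sigma_k,E\dot g\rangle\di r+o(1)
\end{equation}
as $k\to\infty$. The stresses are bounded by Remark~\ref{r:stable}, so all the terms are bounded.

By Helly's theorem we may assume that $\Lambda_k(t)\wto\Lambda(t)$ and $\mu_k(t)\wto\mu(t)$ for every $t$. Let $\ell(t)$ and $m(t)$ be the masses of the limits. Fix a countable dense set $I\subseteq[0,T]$ containing $0$, $T$ and the discontinuities of $\ell+m$. We may assume that $e_k(t)\wto e(t)$ in $L^2$ for $t\in I$. By \eqref{e:twotime} and \eqref{e:tri}, the weak limit $e(t)$ then exists for every $t$, and \eqref{e:psi} holds with $\psi=2\ell+m$.

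\smallskip
\emph{Step 2: a local comparison.} In Steps 2--4 we fix $t\in(0,T]$ and consider the partitions $t_{h,i}:=i2^{-h}t$. Let $[s,s']$ be an interval of one of them. Let $(v_k,\eta_k)$ be the increment between the discrete states at times $s$ and $s'$, and apply Lemma~\ref{l:comp} with the cracks $K_k(s')$. We obtain $\pi$, $(v,\eta)$, $a_k$, $J$ and $\zeta$, with $\eta=\eta_{s,s'}$ and $\mu=\mu(s')$. By a diagonal argument a single subsequence, depending on $t$, serves for all these intervals. We may also assume that $\delta(s):=\lim_k\QQ(e_k(s)-e(s))$ exists at all nodes. Note that $\delta(0)=0$.

Set $\Delta\mu:=\mu(s')-\mu(s)$ and $\eps(s,s'):=\rho(s,s')+\delta(s)-\delta(s')$. From \eqref{e:id}, \eqref{e:tri} and \eqref{e:upper},
\begin{equation}\label{e:U}
\langle\sigma(s),\eta\rangle+\QQ(\eta)+(\pi+\Delta\mu)(\R^n)\le\eps(s,s').
\end{equation}
We claim that, for every $\lambda>0$ and every Borel set $B\subseteq J$,
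\begin{equation}\label{e:S}
\begin{split}
0\le{}&\lambda\langle\sigma(s),\eta\rangle+\lambda^2\QQ(\eta)+\lambda|E^dv-\eta\LL^n|_1(U)\\
&+(\lambda\pi+\Delta\mu)(J\setminus B)+\int_B(\lambda\zeta)\wedge1\di\HH .
\end{split}
\end{equation}

Take a compact set $F\subseteq J\setminus B$ and a finite union of open cubes $O$ with $F\subseteq O\Subset U$. By Fubini's theorem we may choose the cubes so that, $\HH$-a.e.\ on $\partial O$, the functions $v_k$, $a_k$ and $v$ are approximately continuous and $v_k-a_k\to v$. Define $\tilde z_k\in\XX(0)$ as $(v_k,\eta_k)$ in $O$ and as $(v+a_k,\eta)$ outside $O$. Then
\begin{align*}
\RR(\lambda\tilde z_k,K_k(s))\le{}&\lambda P((v_k,\eta_k),K_k(s'))(O)+\HH(O\cap K_k(s')\setminus K_k(s))\\
&+\lambda|E^dv-\eta\LL^n|_1(U)+\int_{J\setminus F}(\lambda\zeta)\wedge1\di\HH\\
&+\int_{\partial O}(\lambda|v_k-a_k-v|)\wedge1\di\HH ,
\end{align*}
and the last term tends to $0$. We test the stability of the discrete state at time $s$ with $\lambda\tilde z_k$ and let $k\to\infty$. Next we let $\overline O$ shrink to $F$. The contribution of $O$ to the elastic terms disappears, because $\LL^n(F)=0$ and $|\eta_k|^2$ is equi-integrable by Remark~\ref{r:stable}. Finally we let $F$ exhaust $J\setminus B$ with respect to the finite measure $(\zeta\wedge1)\HH\restr J$. This proves \eqref{e:S}.

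For $0\le\vartheta\le\frac12$, let
\[
\phi_\vartheta(\zeta):=\tfrac12\big(((1+\vartheta)\zeta)\wedge1\big)+\tfrac12\big(((1-\vartheta)\zeta)\wedge1\big).
\]
Then $\phi_0(\zeta)=\zeta\wedge1$, and a direct computation gives
\begin{equation}\label{e:kink}
\phi_\vartheta(\zeta)\le\zeta\wedge1-\vartheta/8\qquad\text{if }|\zeta-1|\le\vartheta/2 .
\end{equation}
Average \eqref{e:S} over $\lambda=1\pm\vartheta$ and combine the result with \eqref{e:U}. By \eqref{e:lsc} with $b=0$ we have $\pi(\R^n\setminus J)\ge|E^dv-\eta\LL^n|_1(U)$. We thus arrive at
\begin{equation}\label{e:key}
\Delta\mu(\R^n\setminus J)+(\pi+\Delta\mu)(B)\le\int_B\phi_\vartheta(\zeta)\di\HH+\eps(s,s')+\vartheta^2\QQ(\eta).
\end{equation}
In particular $\eps(s,s')\ge0$. The terms $\delta$ telescope, so \eqref{e:sums} gives
\begin{equation}\label{e:eps}
\sum_i\eps(t_{h,i-1},t_{h,i})\to0\qquad\text{as }h\to\infty .
\end{equation}

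\smallskip
\emph{Step 3: cracks appear with density one.} Let $R\subseteq U\cap\overline\Om$ be the union of $K_0$ and of the countably many sets $J$ of Step~2. If $Z$ is a Borel set with $\HH(Z\cap R)=0$, then \eqref{e:key} with $\vartheta=0$ and $B=Z\cap J$ gives $\Delta\mu(Z)\le\eps(s,s')$. By \eqref{e:eps}, $\mu(t)(Z)=0$. Hence $\mu(t)=\theta\,\HH\restr R$ for some Borel function $\theta$, and we define
\[
K(t):=\{x\in R:\theta(x)>0\}.
\]

For the $i$-th interval of the $h$-th partition, let $\zeta_i$ be the function $\zeta$. Let $\theta_i$ and $q_i$ be the densities of $\mu(t_{h,i})$ and of $\pi\restr J$ with respect to $\HH\restr R$. We omit the index $h$. By \eqref{e:tri}, $\sum_iq_i\le q$, where $q$ is the density of $\Lambda(t)$. By \eqref{e:lsc}, $\HH$-a.e.\ on $R$,
\begin{equation}\label{e:dens}
q_i+b\,\theta_i\ge\zeta_i\wedge b\qquad\text{for every }b\ge0 .
\end{equation}
We claim that for $\HH$-a.e.\ $x\in K(t)\setminus K_0$ there is a sequence of pairs $(h,i)$, with $h\to\infty$, along which
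\begin{equation}\label{e:birth}
\zeta_i(x)>1,\qquad\theta_i(x)\to1,\qquad q_i(x)\to0 .
\end{equation}

Set $f^\vartheta_i:=(\theta_i-\theta_{i-1}+q_i-\phi_\vartheta(\zeta_i))^+$ and $F^\vartheta_h:=\sum_if^\vartheta_i$. Use \eqref{e:key} with $B=J\cap\{f^\vartheta_i>0\}$ and sum over $i$. By \eqref{e:sums} and \eqref{e:eps},
\[
\limsup_{h\to\infty}\int_RF^\vartheta_h\di\HH\le C\vartheta^2 .
\]
Pass to a subsequence in $h$ along which $F^0_h\to0$ a.e. For $\vartheta>0$, Fatou's lemma shows that $\{\liminf_hF^\vartheta_h\ge\vartheta/16\}$ has measure at most $16C\vartheta$. Therefore, for a.e.\ $x\in K(t)\setminus K_0$, there are $\vartheta\in(0,\frac12]$ and a sequence $h\to\infty$ along which $F^0_h(x)\to0$ and $F^\vartheta_h(x)<\vartheta/16$. Fix such a point. We may assume that $q(x)<\infty$ and $\theta_0(x)=0$, and we evaluate all functions at $x$.

Let $i$ be the first index with $\zeta_i>1-\vartheta/2$, and set $i:=2^h+1$ if there is none. For $l<i$, inequality \eqref{e:dens} with $b=\zeta_l$ gives $q_l\ge\zeta_l(1-\theta_l)$. Hence $\theta_l-\theta_{l-1}\le\zeta_l\theta_l+f^0_l$, and
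\[
\theta_l\le\frac{\theta_{l-1}+f^0_l}{1-\zeta_l}\le e^{2\zeta_l/\vartheta}(\theta_{l-1}+f^0_l).
\]
As long as $\theta_{l-1}\le\frac12$, we have $\zeta_1+\dots+\zeta_l\le2q+1$, and therefore $\theta_l\le e^{(4q+2)/\vartheta}F^0_h$. For large $h$ this bound is less than $\frac12$, so by induction it holds for all $l<i$. Thus $\theta_{i-1}\to0$. Since $\theta(x)>0$, it follows that $i\le2^h$ for large $h$.

If $\zeta_i\le1+\vartheta/2$, then \eqref{e:kink} and \eqref{e:dens} with $b=1$ give $f^\vartheta_i\ge\vartheta/8-\theta_{i-1}$. This is impossible for large $h$. Hence $\zeta_i>b:=1+\vartheta/2$, and
\[
q_i+b\,\theta_i\ge b,\qquad q_i+\theta_i\le1+\theta_{i-1}+F^0_h=1+o(1).
\]
These inequalities imply \eqref{e:birth}. In particular $\theta\ge1$ a.e.\ on $K(t)$, this being obvious on $K_0$. So $K(t)$ is an admissible crack, and
\begin{equation}\label{e:mut}
\HH\restr K(t)\le\mu(t)\ll\HH\restr K(t).
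\end{equation}

\smallskip
\emph{Step 4: $K_k(t)$ reaches $K(t)$ along the subsequence of Step~2.} Condition \eqref{e:reach} holds a.e.\ on $K_0$, because $K_0\subseteq K_k(t)$ is rectifiable. Let $x\in K(t)\setminus K_0$ satisfy \eqref{e:birth}, and take $\nu_{K(t)}(x)=e_n$. Discarding a null set, we may assume the following for every interval of Step~2 with $x\in J$.
\begin{itemize}
\item The densities $\theta_i(x)$ and $q_i(x)$ are the limits as $r\to0$ of $\mu(s')(\overline B_r(x))$ and $\pi(\overline B_r(x))$, divided by $\omega_{n-1}r^{n-1}$.
\item On each side of the tangent plane at $x$, the function $v$ has an approximate limit and one set of the Caccioppoli partition has full density.
\item $\limsup_k\int_{B_r(x)}|\eta_k|=o(r^{n-1})$. Indeed, by Remark~\ref{r:stable} this quantity is at most $Cr^n+\int_{B_r(x)}|Eg(s')-Eg(s)|$.
\end{itemize}

Suppose that \eqref{e:reach} fails at $x$. Then there are $L,\beta>0$ and arbitrarily small $r$ such that, for infinitely many $k$,
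\begin{equation}\label{e:fail}
\gr_{e_n,L}(K_k(t)\cap B_r(x))<(1-\beta)\omega_{n-1}r^{n-1}.
\end{equation}
For each pair $(h,i)$ in \eqref{e:birth}, choose such an $r$ small enough and then such a $k$ large enough. Define on $B_1$
\[
w_h(y):=v_k(x+ry),\qquad K^h:=B_1\cap r^{-1}(K_k(t_{h,i})-x).
\]
By the three properties above, we can arrange that
\[
\limsup_h\HH(K^h)\le\omega_{n-1},\qquad P(w_h,K^h)(B_1)\to0,
\]
and that $w_h-a^\pm_h\to0$ in measure on $B_1\cap\{\pm y_n>0\}$ for suitable rigid motions $a^\pm_h$. We can also arrange that $M_h:=\|a^+_h-a^-_h\|_{L^\infty(B_1)}\ge1$. Indeed, if $\zeta_i(x)<\infty$ then $M_h=\zeta_i(x)>1$. Otherwise the two sides belong to different sets of the partition, whose rigid motions diverge from each other as $k\to\infty$.

Along a subsequence, $(w_h-a^-_h)/M_h$ and $K^h$ satisfy the hypotheses of Lemma~\ref{l:flat}. Since $K_k(t_{h,i})\subseteq K_k(t)$, its conclusion contradicts \eqref{e:fail}.

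\smallskip
\emph{Step 5: the limit evolution.} We return to the sequence of Step~1 and set $K(0):=K_0$. By \eqref{e:mut} and the monotonicity of $\mu$, the cracks $K(t)$ increase with $t$. By Step~4, Lemma~\ref{l:transfer} and the convergence $\sigma_k(t)\wto\sigma(t)$, inequality \eqref{e:stab} holds for $\sigma(t)$ and $K(t)$.

By \eqref{e:tri}, Lemma~\ref{l:comp} applies to $z_k(t)-(g_k(t),Eg_k(t))$ and $K_k(t)$. We obtain $z(t)=(u(t),e(t))\in\XX(g(t))$ and piecewise rigid motions $a_k(t)$ with $u_k(t)-a_k(t)\to u(t)$ a.e. We use one subsequence for all $t\in I$ and a further subsequence for each $t\notin I$, and we take $z(0)=z_0$. The interface set $S(t)$ satisfies $\HH\restr S(t)\le\mu(t)$, so $S(t)\subseteq K(t)$ by \eqref{e:mut}.

Let $s<t$, with at least one of the two times in $I$. Along a common subsequence, apply Lemma~\ref{l:lsc} to $z_k(t)-z_k(s)-(a_k(t)-a_k(s),0)$ and the cracks $K_k(t)\cup K(t)$. The limit of the surface measures is concentrated on $K(t)$. Restricting to the complement of $K(t)$ and letting $b\to\infty$, we deduce from \eqref{e:tri} that
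\[
P(z(t)-z(s),K(t))(U)\le\ell(t)-\ell(s).
\]
For arbitrary $s<t$ the same follows by inserting a point of $I$. Thus $(z(t),K(t))$ is a stable state, $\DD(t)\le\ell(t)$, and $\HH(K(t))\le m(t)$. By \eqref{e:upper},
\begin{equation}\label{e:chain}
\begin{split}
\QQ(e(t))+\DD(t)+\HH(K(t))&\le\limsup_k\QQ(e_k(t))+\ell(t)+m(t)\\
&\le\QQ(e(0))+\HH(K_0)+\int_0^t\langle\sigma,E\dot g\rangle\di r .
\end{split}
\end{equation}

Finally, take a partition $(t_i)$ of $[0,t]$ and test the stability at time $t_{i-1}$ with the increment between $t_{i-1}$ and $t_i$. Summing over $i$ and using \eqref{e:id}, we get
\[
0\le\QQ(e(t))-\QQ(e(0))-\int_0^t\langle\sigma,E\dot g\rangle\di r+\DD(t)+\HH(K(t)\setminus K_0)+\sum_i\rho(t_{i-1},t_i).
\]
By \eqref{e:sums}, equality holds throughout \eqref{e:chain}. This proves \eqref{e:balance}. It also gives $\ell(t)=\DD(t)$, $m(t)=\HH(K(t))$ and $\QQ(e_k(t))\to\QQ(e(t))$, which are the asserted convergences.
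\end{proof}

\begin{remark}\label{r:other}
Consider any closed convex elastic domain with $0$ in its interior, and let $H$ be its support function. For $e=0$ and piecewise constant $u$, the incremental energy from the unloaded intact state, minimized over cracks, is $\int_{J_u}H([u]\odot\nu_u)\wedge1\di\HH$. We claim that it can be lower semicontinuous in $L^1$ only if
\begin{equation}\label{e:nec}
H(a\odot b)=c|a||b|\qquad\text{for some }c\in(0,\infty]\text{ and all }a,b\ne0 .
\end{equation}
Rankine's domain is the largest one satisfying \eqref{e:nec} with $c=1$. The von Mises, Tresca and Drucker--Prager criteria violate \eqref{e:nec}, since for them $H(a\odot b)$ takes both finite and infinite values.

To prove the claim, fix $a\ne0$. Replacing a flat interface by fine zigzags shows that lower semicontinuity forces $\nu\mapsto H(\lambda a\odot\nu)\wedge|\nu|$ to be convex for every $\lambda>0$. So the compact convex set $G:=\{\nu:H(a\odot\nu)\le1\}$, which contains $0$, has a convex union with every ball $\overline B_\lambda$. Let $x\in G$ and let $y\ne x$ be nonzero with $(x-y)\perp y$. The segment $(y,x]$ lies outside $\overline B_{|y|}$, hence in $G$, and thus $y\in G$. In other words, a point of $G$ remains in $G$ if it is turned by an angle $\alpha<\pi/2$ and multiplied by $\cos\alpha$. Since $\cos^N(\alpha/N)\to1$, the set $G$ is a ball centred at $0$, possibly $\{0\}$. Therefore $H(a\odot\nu)=c(a)|\nu|$, and \eqref{e:nec} follows from the symmetry of $\odot$.
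\end{remark}

\section{Proof of Theorem~\ref{t:jump}}\label{s:jump}

Stability forces a new piece of crack to open at once by at least $1$, since otherwise plastic slip would be cheaper. We use compactness to show that this cannot happen at times of continuous growth.

\begin{proof}[Proof of Theorem~\ref{t:jump}]
Let $(z(t),K(t))$ be a quasistatic evolution and $m(t):=\HH(K(t))$. Since $P(z(t)-z(s),K(t))(U)\le\DD(t)-\DD(s)$, inequality \eqref{e:twotime} shows that Remark~\ref{r:rho} applies with $\psi=2\DD+m$. We call the times $t_{h,i}:=i2^{-h}T$ dyadic. Let $(v_{h,i},\eta_{h,i})$ be the increment between $t_{h,i-1}$ and $t_{h,i}$.

After changing null sets, the cracks at dyadic times are nested. For $x\in K(T)\setminus K(0)$, let $t^*(x)$ be the infimum of the dyadic times $t$ with $x\in K(t)$. The image of $\HH\restr(K(T)\setminus K(0))$ under $t^*$ coincides with $Dm$ on $(0,T)$. Let $G$ be the set of $x$ for which $t^*(x)$ is not an atom of this image. We must show that $\HH(G)=0$. The preimage in $G$ of a countable set of times is null. So we may assume that, for $x\in G$, the time $t^*(x)$ is not dyadic and is a continuity point of $\psi$. For $x\in G$, let $(v^x_h,\eta^x_h)$ be the increment over the dyadic interval $(s_h,t_h)$ of generation $h$ which contains $t^*(x)$. Note that $x\in K(t_h)\setminus K(s_h)$.

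\smallskip
\emph{Step 1: new cracks open by at least $1$.} Set $\Delta_iK:=K(t_{h,i})\setminus K(t_{h,i-1})$. Then
\[
\RR\big((v_{h,i},\eta_{h,i}),K(t_{h,i-1})\big)\le\DD(t_{h,i})-\DD(t_{h,i-1})+\int_{\Delta_iK}|[v_{h,i}]|\wedge1\di\HH .
\]
Insert this in \eqref{e:stab}, sum over $i$, and use \eqref{e:id}, \eqref{e:balance} and \eqref{e:sums}. We obtain
\begin{equation}\label{e:open}
\int_G\big(1-|[v^x_h](x)|\big)^+\di\HH(x)\le\sum_i\rho(t_{h,i-1},t_{h,i})\to0 .
\end{equation}

\smallskip
\emph{Step 2: fragments.} Let $\mathcal F(t)$ be the algebra of the sets $F\subseteq U$ of finite perimeter with $U\cap\partial^*F\subseteq K(t)$. Take a sequence which is dense in $\mathcal F(T)$ for the $L^1$ distance. The partitions generated by its first $N$ elements have total perimeter in $U$ at most $2m(T)$. Once ordered by volume, they converge along a subsequence to a Caccioppoli partition $(A_j)$, by~\cite[Theorem~4.19 and Remark~4.20]{AFP}. Every $F\in\mathcal F(T)$ is then a union of sets $A_j$, up to a null set. Define
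\[
t_{jl}:=\inf\{t:\text{some }F\in\mathcal F(t)\text{ contains }A_j\text{ and is disjoint from }A_l\},
\]
with $\inf\emptyset=\infty$.

By~\cite[Theorem~4.17]{AFP}, for $\HH$-a.e.\ $x\in G$ either one set $A_j$ has density $1$ at $x$, in which case we put $l:=j$, or two sets $A_j$ and $A_l$ have density $\frac12$. In the second case $\partial^*A_j\cap\partial^*A_l\cap U\subseteq K(t)$ for every dyadic $t>t_{jl}$, so $t^*(x)\le t_{jl}$ a.e. There are only countably many times $t_{jl}$. Hence, in both cases, $t^*(x)<t_{jl}$ for a.e.\ $x\in G$.

Fix such a point $x$. Since $\psi$ is continuous at $t^*(x)$, we have $\HH(K(t_h)\setminus K(t^*(x)))\to0$ and
\[
\beta_h:=P((v^x_h,\eta^x_h),K(t_h))(U)+\|\eta^x_h\|_{L^2}+1/h\to0 .
\]
Apply Lemma~\ref{l:comp} to any subsequence of $(v^x_h,\eta^x_h)/\beta_h$, with the cracks $K(t_h)$. The interface set is contained in $K(t^*(x))$, so the sets of the resulting partition belong to $\mathcal F(t^*(x))$. As $t^*(x)<t_{jl}$, one of them contains both $A_j$ and $A_l$. Multiplying by $\beta_h$, we find rigid motions $a_h$ such that, along a further subsequence, $v^x_h-a_h\to0$ a.e.\ on $A_j\cup A_l$.

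The elongation
\[
Y_h(x,\xi,\varrho):=\big(v^x_h(x+\varrho\xi)-v^x_h(x-\varrho\xi)\big)\cdot\xi
\]
is not affected by rigid motions. So the whole sequence $Y_h(x,\cdot,\cdot)$ tends to $0$ in measure on the set of $(\xi,\varrho)$ for which both points $x\pm\varrho\xi$ lie in $A_j\cup A_l$. Since $A_j\cup A_l$ has density $1$ at $x$,
\begin{equation}\label{e:elong}
\lim_{r\to0}\ \limsup_{h\to\infty}\ \frac1r\int_0^r\!\!\int_{\Sn}|Y_h(x,\xi,\varrho)|\wedge1\di\xi\di\varrho=0 .
\end{equation}

\smallskip
\emph{Step 3: from elongations to jumps.} For $\xi\in\Sn$ and $y\in\Pi^\xi$, set
\[
\Lambda^\xi_y:=\sup_h\sum_i\big|D(\hat v_{h,i})^\xi_y-(\eta_{h,i})^\xi_y\LL^1\big|\restr(U\setminus K(T))^\xi_y,\qquad
N_h(\xi,y):=\sum_i\int|(\eta_{h,i})^\xi_y|^2\di t .
\]
The sums defining $\Lambda^\xi_y$ increase with $h$. By \eqref{e:slice}, the integral in $y$ of the mass of $\Lambda^\xi_y$ is at most $\DD(T)$, so $\Lambda^\xi_y$ is a finite measure for a.e.\ $y$. By \eqref{e:sums}, $\int_{\Pi^\xi}N_h\di y\le C$. Moreover, $K(T)^\xi_y$ is finite for a.e.\ $y$.

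For a.e.\ $\xi$ we have $\nu_{K(T)}\cdot\xi\ne0$ a.e.\ on $G$. Fix such a direction and write $x=y+\tau\xi$. The image of $\HH\restr G$ under $x\mapsto y$ is finite and absolutely continuous. Hence, for a.e.\ $x\in G$ and a.e.\ $\varrho$ smaller than some $r(x,\xi)>0$, the segment $[x-\varrho\xi,x+\varrho\xi]\subseteq U$ meets $K(T)$ only at $x$, and
\[
|[v^x_h](x)\cdot\xi|\le|Y_h(x,\xi,\varrho)|+\Lambda^\xi_y\big((\tau-\varrho,\tau+\varrho)\big)+\sqrt{2\varrho N_h(\xi,y)}\qquad\text{for all }h .
\]
As $\varrho\to0$, the second term on the right tends to $\Lambda^\xi_y(\{\tau\})=0$. By Chebyshev's inequality and absolute continuity, the third term tends to $0$ in measure on $G$, uniformly in $h$.

Truncate the inequality at $1$, integrate it over $G\times\Sn$, and average over $\varrho\in(0,r)$. Let $h\to\infty$ and then $r\to0$. By \eqref{e:elong} and dominated convergence,
\[
\lim_{h\to\infty}\int_G\int_{\Sn}|[v^x_h](x)\cdot\xi|\wedge1\di\xi\di\HH(x)=0 .
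\]
Thus $[v^x_h](x)\to0$ in measure on $G$. Together with \eqref{e:open}, this gives $\HH(G)=0$.
\end{proof}

\end{document}
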